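\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\KK{\mathbb K}
\newcommand\DD{\mathcal D}
\newcommand\cZ{\mathcal Z}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\bD{\mathbf D}
\newcommand\I{\mathbf I}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[The center of $\mathcal D(W)$ and its centralizer]{The Algebra of Differential Operators for a Matrix Weight.\\ The center and its centralizer.}
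\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $2\times2$ weight of Gegenbauer type, Zurri\'an proved that the center of the algebra $\DD(W)$ is the affine algebra of a singular rational curve, that $\DD(W)$ is not flat over its center, and that $\DD(W)$ is the centralizer of its center in the Weyl algebra. He conjectured the last property for all irreducible weights.

We show that for every irreducible weight of size $N\ge2$ with a full algebra, the center defines a singular curve with rational components and the conjecture holds. This covers every irreducible $2\times2$ weight with a noncommutative algebra. We then determine, among all weights, those with the centralizer property: they are the ones whose eigenvalue representations have a multiplicity free sum from some degree on. The conjecture fails in every size $N\ge2$. Non-flatness does not extend either: we give an irreducible weight of Gegenbauer type whose algebra is noncommutative and projective over a nodal cubic.
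\end{abstract}

\maketitle

\section{Introduction}

Orthogonal polynomials with matrix coefficients go back to M.G. Krein \cite{K49}. Their relation with differential equations began with A.J. Dur\'an \cite{D97}, who asked for a matrix version of Bochner's classification \cite{B29}. The differential operators having the orthogonal polynomials of a weight $W$ of size $N$ as eigenfunctions form an algebra $\DD(W)$. It was explored in \cite{CG06,GT07}, and J. Tirao \cite{T11} determined it for a weight of Hermite type.

I. Zurri\'an \cite{Z15} did the same for a family of $2\times2$ Gegenbauer weights. Besides a presentation, he obtained three structural results. The center $\cZ(W)$ is the affine algebra of a singular rational curve. As a module over $\cZ(W)$, the algebra is finitely generated and torsion-free but not flat. Finally,
\begin{equation}\label{conj}
C_{\bD}(\cZ(W))=\DD(W),
\end{equation}
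where $C_\bD$ denotes the centralizer in the matrix Weyl algebra $\bD$. He proved \eqref{conj} whenever central operators with scalar eigenvalues separate the degrees, and conjectured it for every irreducible weight. When \eqref{conj} holds, the whole algebra is recovered from a commutative algebra of operators attached to a curve. In the classical scalar cases it is due to L. Miranian \cite{M05}.

W.R. Casper \cite{C18} rederived the algebras of \cite{T11,Z15} through Darboux transformations and began the general study of the center, including its rationality for $N=2$. Casper and M. Yakimov \cite{CY22} proved that $\DD(W)$ is always a finite module over its center, and that its central localization is a sum of matrix algebras. They call $\DD(W)$ \emph{full} when the sizes of these add up to $N$. For $N=2$ every noncommutative $\DD(W)$ is full. I. Bono Parisi and I. Pacharoni computed further algebras and centers \cite{BP24}, and found solutions of Bochner's problem whose algebras are not full \cite{BP23}. To our knowledge, the singularity of the center has been established only in examples, and the range of validity of \eqref{conj} has remained open. We prove the following two results.

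\begin{thmA}
Let $W$ be an irreducible weight of size $N\ge2$ such that $\DD(W)$ is full. Then $\cZ(W)$ is the affine algebra of a connected singular curve whose components are rational, and \eqref{conj} holds.
\end{thmA}

\begin{thmB}
Let $W$ be any weight, and let $\Lambda_n$ be the eigenvalue representation of $\DD(W)$ in degree $n$. Then \eqref{conj} holds if and only if $\bigoplus_{n\ge n_0}\Lambda_n$ is multiplicity free for some $n_0$.
\end{thmB}

Neither theorem assumes the existence of an operator of order two. In Theorem A the rationality is easy, and the substance of the statement about the center is its singularity.

\smallskip

The paper is arranged as follows. Section \ref{Pre} collects the general facts on $\DD(W)$ that we need.

In Section \ref{Ord} we show that if the center of a prime full algebra is generated by one operator, then this operator has order at most two. The tool is an asymptotic form of the ad-conditions of \cite{DG86}. Bounds of this kind belong to the Bochner--Krall problem, whose scalar case was recently solved in \cite{CS26}; we do not use that work.

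In Section \ref{Cen} we deduce that the center is singular. The last step, from a second order operator to reducibility, is close to results in \cite{D97,CMV07}.

In Section \ref{Geg} we give an irreducible $2\times2$ weight whose center is the nodal cubic found in \cite{Z15}, and whose algebra is noncommutative and projective over it. Thus non-flatness cannot be added to Theorem A.

In Section \ref{weyl} we prove Theorem B, together with an equivalent condition on the characteristic polynomial of a single central operator. The necessity rests on a multiplicity one theorem. Its proof borrows the idea of completing an algebra at a character of a commutative subalgebra from the theory of Gelfand--Tsetlin modules \cite{DFO94,FO14}. The equality \eqref{conj} fails trivially when $\DD(W)=\CC$. We show that it also fails for irreducible solutions of Bochner's problem of every size $N\ge2$, using weights of the type studied in \cite{CG06,BP23}. These examples also show that fullness cannot be dropped from Theorem A.

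\smallskip

We do not give generators and relations for a general $\DD(W)$, and we do not characterize the weights for which it is flat over its center.

\section{Preliminaries}\label{Pre}

A weight of size $N$ is an integrable function $W$ from a real interval to $M_N=M_N(\CC)$, positive definite almost everywhere and with finite moments. Let $V$ be the space of row vectors of length $N$ with entries in $\CC[x]$, with the inner product $(p,q)=\int pWq^*\,dx$. Let $Q_n$ be the monic orthogonal polynomials and $V_n$ the span of the rows of $Q_n$. Then $V=\bigoplus_nV_n$ is an orthogonal sum. We write $E_{jl}$ for the matrix units.

All operators act on the right. The Weyl algebra $\bD$ consists of the operators $a=\sum_{i=0}^s\partial^iF_i$ with $F_i\in M_N[x]$, acting by $pa=\sum p^{(i)}F_i$. A linear map $a:V\to V$ is an element of $\bD$ of order at most $s$ if and only if $\ad_x^{s+1}a=0$, and then $\ad_x^sa=s!F_s$. We denote the leading coefficient of $a$ by $\ell(a)$.

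Let $\cF=\cF(W)$ be the algebra of those $a\in\bD$ that have an adjoint $a^\dagger:V\to V$. This is the right Fourier algebra of \cite{CY22}. Since $x$ is symmetric, the criterion above shows that $a^\dagger$ lies in $\bD$ and has the same order as $a$, that $\ell(a)\in\cF$, and that $\ell(a^\dagger)=\pm\ell(a)^\dagger$. By positivity, the leading coefficient of a nonzero symmetric operator is not nilpotent. Both $a$ and $a^\dagger$ raise degrees by a bounded amount, so $a$ is \emph{banded}: there is $k$ such that $V_na\subset\bigoplus_{|j|\le k}V_{n+j}$ for all $n$.

The algebra $\DD=\DD(W)$ consists of the $a\in\bD$ that preserve every $V_n$, that is, $Q_na=\Lambda_n(a)Q_n$. We write $\cZ$ for its center.

\begin{prop}[\cite{GT07}]\label{GT}
If $a=\sum\partial^iF_i\in\DD$, then $\deg F_i\le i$ and
$$\Lambda_n(a)=\sum_i n(n-1)\cdots(n-i+1)F_i^i,$$
where $F_i^i$ is the coefficient of $x^i$ in $F_i$. The $\Lambda_n$ are representations that separate the elements of $\DD$. Moreover $\DD\subset\cF$ and $\DD^\dagger=\DD$.
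\end{prop}

Thus $\Lambda_\nu$ is defined for every $\nu\in\CC$, and it embeds $\DD$ in $M_N[\nu]$. For $n\ge0$ the representation $\Lambda_n$ is the semisimple module $V_n$. Conversely, if $a\in\cF$ and neither $a$ nor $a^\dagger$ raises degrees, then $a\in\DD$.

We call $W$ \emph{reducible} if, for some nonsingular $M\in M_N$, all the moments of $MWM^*$ are block diagonal with the same two blocks. For a determinate moment problem, in particular on a bounded interval, this is the usual notion of \cite{TZ15}. A symmetric idempotent of $\DD$ has order zero, because its leading coefficient is not nilpotent, and so it is a constant matrix. Hence $W$ is reducible if and only if $\DD$ contains a symmetric idempotent other than $0$ and $\I$.

\begin{lem}\label{lin}
Let $A_1,\dots,A_m$ be non-nilpotent $N\times N$ matrices over a field, with $A_jA_l=0$ for $j\ne l$. Then $m\le N$. If $m=N$, there is a basis in which each $A_j$ is a nonzero multiple of $E_{jj}$.
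\end{lem}
\begin{proof}
Over the algebraic closure, choose a row eigenvector $v_j$ of $A_j$ with nonzero eigenvalue. Then $v_jA_l=0$ for $l\neq j$, so the $v_j$ are independent. If $m=N$, each $A_j$ has rank one, so $v_j$ can be chosen over the given field.
\end{proof}

\begin{thm}[\cite{CY22}, Section 4]\label{CY}
The center $\cZ$ is a reduced finitely generated algebra of Krull dimension at most one, and $\DD$ is a finitely generated torsion-free $\cZ$-module. Let $K_1,\dots,K_r$ be the function fields of the components of $\Spec\cZ$. Inverting the regular elements of $\cZ$ turns $\DD$ into $\bigoplus_iM_{n_i}(K_i)$, with $\sum n_i\le N$.
\end{thm}

The algebra is \emph{full} if $\sum n_i=N$.

The weights in \cite{CY22} are smooth, but this is not needed, for the following reason (see \cite[Chapter 13]{MR01} for the ring theory). By positivity, $\DD$ is a semiprime PI algebra, so each nonzero ideal meets the center. The center is reduced and lies in a commutative algebra finite over $\CC[\nu]$. It is therefore a subalgebra of the affine algebra of a reduced curve, and such subalgebras are finitely generated. The minimal primes $P$ of $\DD$ are finite in number, being annihilators of composition factors of $\CC(\nu)^N$. The intersection of the minimal primes other than $P$ contains a nonzero central element, and multiplication by it embeds the center of $\DD/P$ in $\cZ$ as a module. By Formanek's theorem \cite{F74}, a prime PI ring with Noetherian center is a finite module over it. So each $\DD/P$, and hence $\DD$, is finite over $\cZ$. The last assertion follows from Tsen's theorem and Lemma \ref{lin}.

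\smallskip

Every $C\in\cZ$ commutes with $C^\dagger$, so $V$ is the orthogonal sum of the eigenspaces of $C$. We put
$$\phi_C(\nu,\lambda)=\det(\lambda\I-\Lambda_\nu(C))\in\CC[\nu,\lambda].$$

\begin{prop}\label{suff}
Let $C\in\cZ$. If $\phi_C(\nu,\lambda)$ and $\phi_C(\nu+k,\lambda)$ are coprime for every integer $k\ge1$, then $C_\bD(C)=\DD$.
\end{prop}
\begin{proof}
No factor of $\phi_C$ is independent of $\nu$, so the eigenspaces of $C$ are finite-dimensional. Let $a=\sum\partial^iF_i$ commute with $C$. It preserves the eigenspaces, so it has an adjoint, which also commutes with $C$. In particular $a$ is banded.

Coprime polynomials have finitely many common zeros. So, for fixed $j\neq0$ and large $n$, the operator $C$ has no common eigenvalue on $V_n$ and $V_{n+j}$. Hence $V_na\subset V_n$ for large $n$.

Let $\rho=\max_i(\deg F_i-i)$. The coefficient of $x^{n+\rho}$ in $Q_na$ is a nonzero polynomial in $n$, so $\rho\le0$. Thus $a$ does not raise any degree. The same holds for $a^\dagger$, and so $a\in\DD$.
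\end{proof}

For $P=\sum p_{ij}u^iv^j\in\CC[u,v]$ and $a\in\cF$ we write $P\cdot a=\sum p_{ij}C^iaC^j$.

\begin{lem}\label{diag}
Given $C\in\cZ$ and $a\in\cF$, there is a polynomial $P$ with $P(u,u)\not\equiv0$ such that $P\cdot a$ commutes with $C$.
\end{lem}
\begin{proof}
Let $e_\lambda$ be the eigenprojections of $C$. Then $e_\lambda(P\cdot a)e_\mu=P(\lambda,\mu)e_\lambda ae_\mu$. If $e_\lambda ae_\mu\neq0$, then $\phi_C(n,\lambda)=\phi_C(n+j,\mu)=0$ for some $n$ and some $j$ in a fixed finite set. These pairs $(\lambda,\mu)$ lie on a plane algebraic curve. Let $P$ be the product of the equations of its components other than the diagonal.
\end{proof}

\section{The Order of the Central Operators}\label{Ord}

In this section we assume that $\cZ=\CC[D]$, where $D$ is symmetric of order $s$ and $\Lambda_\nu(D)=t(\nu)\I$, with $t$ monic of degree $d\ge1$. We also assume that $\DD_K=\DD\otimes_\cZ K$ is isomorphic to $M_N(K)$, where $K=\CC(D)$. Our aim is to prove that $s\le2$.

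In $\DD_K$ we have $aa^\dagger\ne0$ for $a\neq0$. So the Gram--Schmidt process gives symmetric orthogonal idempotents $e_1,\dots,e_N$ of rank one. Choose nonzero elements $b_j\in\DD\cap e_1\DD_Ke_j$. Then $b_jb_l^\dagger=\delta_{jl}\,q_j(D)e_1$ with nonzero rational functions $q_j$, and $b_{jl}=b_j^\dagger b_l$ is a nonzero element of $\DD\cap e_j\DD_Ke_l$.

\begin{lem}\label{lead}
The leading coefficient of $D$ is $f(x)\I$ for a scalar polynomial $f$.
\end{lem}
\begin{proof}
The matrices $\ell(b_{jj})$ satisfy the hypotheses of Lemma \ref{lin}. In the resulting basis, $\ell(b_{jl})$ is annihilated on the left by $E_{ii}$ for $i\ne j$ and on the right by $E_{ii}$ for $i\neq l$. So it is a nonzero multiple of $E_{jl}$. The matrix $\ell(D)$ commutes with all of these.
\end{proof}

Let $\mathcal S$ be the algebra of finite sums $a=\sum_{k\in\ZZ}a^{(k)}(\nu)S^k$, where the $a^{(k)}$ are $N\times N$ matrices of Laurent series in $\nu^{-1/2}$, and $S\varphi(\nu)=\varphi(\nu+1)S$. If $a=\nu^\rho h(S)+O(\nu^{\rho-1/2})$, with $h$ a nonzero matrix Laurent polynomial, we call $\rho$ the \emph{growth} and $h(z)$ the \emph{symbol} of $a$. Put $\dot h=z\,dh/dz$. For scalar $g$,
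\begin{equation}\label{pois}
[\nu^\gamma g(S),\nu^\rho h(S)]=\nu^{\rho+\gamma-1}(\rho\,\dot gh-\gamma\,g\dot h)(S)+O(\nu^{\rho+\gamma-2}).
\end{equation}

\begin{lem}\label{emb}
For large $n$ there are orthonormal bases $\{u_{n,j}\}$ of $V_n$ such that the formula $u_{n,j}a=\sum_{k,l}a^{(k)}_{jl}(n)u_{n+k,l}$ embeds $\cF$ in $\mathcal S$. The symbol of $b_{jl}$ is a nonzero multiple of $E_{jl}$, and $\tr a^{(0)}\in\CC(t(\nu))$ for every $a\in\cF$.
\end{lem}
\begin{proof}
Write $Q_n=\sum_kQ_{n,k}x^{n-k}$. The equation $Q_nD=t(n)Q_n$ expresses $(t(n)-t(n-k))Q_{n,k}$ linearly in terms of the $Q_{n,i}$ with $i<k$, with coefficients polynomial in $n$. So each $Q_{n,k}$ is a rational function of $n$ for large $n$. Comparing coefficients from the top degree down, the same is true of the matrices $A_k(n)$ in $Q_na=\sum_kA_k(n)Q_{n+k}$, for $a\in\cF$.

Let $v(\nu)$ be a polynomial row vector spanning the image of $\Lambda_\nu(e_1)$, and let $\eta_n=\|v(n)Q_n\|^2$. For large $n$ the vectors $v(n)Q_nb_j$ form an orthogonal basis of $V_n$, with squared norms $q_j(t(n))\eta_n$. In these bases every $a\in\cF$ has rational entries. The operator $x$ is symmetric and has a nonzero entry from $V_n$ to $V_{n+1}$, so $\eta_{n+1}/\eta_n$ is rational too.

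Let $u_{n,j}$ be the normalized vectors. The new entries are rational functions times square roots of eventually positive rational functions, so they are Laurent series in $n^{-1/2}$. The map to $\mathcal S$ is injective because a nonzero differential operator has infinite rank. It sends $b_{jl}$ to $\sqrt{q_j(t)q_l(t)}\,E_{jl}$.

Finally, take $C=D$ in Lemma \ref{diag}. Then $P\cdot a\in\DD$ by Proposition \ref{suff}, and its coefficient of $S^0$ is $P(t,t)a^{(0)}$. The trace of an element of $\DD\subset M_N(K)$ lies in $\CC(t)$.
\end{proof}

Write $x=x_0+x_1$ in $\mathcal S$, where $x_0$ is scalar and $x_1$ has traceless coefficients. After a real translation of the variable $x$, we may assume that $x_0$ has no term in $\nu^0S^0$. Let $\gamma$ be the growth of $x_0$, with $\gamma=-\infty$ if $x_0=0$.

\begin{lem}\label{scalar}
We have $x_1=O(\nu^{\gamma-1})$ and $\gamma\ge0$. The symbol of $x$ is $g=\alpha z+\beta+\bar\alpha z^{-1}$, with $\alpha\ne0$ and $\beta$ real.
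\end{lem}
\begin{proof}
Suppose that $x_1$ has growth $\kappa>\gamma-1$ and symbol $g_1$. By \eqref{pois},
$$[x,\nu^\rho h+O(\nu^{\rho-1/2})]=\nu^{\rho+\kappa}[g_1,h]+O(\nu^{\rho+\kappa-1/2}).$$
A power of $\ad_x$ annihilates every $b_{jl}$, so $\ad_{g_1(z)}$ is nilpotent on $M_N$. For $|z|=1$ the matrix $g_1(z)$ is Hermitian and traceless, so it is zero. This is a contradiction. Hence $x_1=O(\nu^{\gamma-1})$, and $g$ has the stated form because $x$ is symmetric and tridiagonal.

If $\gamma<0$, then $x$ is compact on the closure of $V$ in $L^2(W)$. If $\gamma\ge0$ and $\alpha=0$, then $\beta\ne0$, and $\gamma>0$ by our normalization. In that case $x$ is a relatively compact symmetric perturbation of the diagonal operator $\beta n^\gamma$, so its closure is self-adjoint with compact resolvent. In both cases multiplication by $x$ has an eigenvector in $L^2(W)$. This is impossible for an absolutely continuous measure.
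\end{proof}

\begin{thm}\label{order}
The operator $D$ has order at most two.
\end{thm}
\begin{proof}
By Lemma \ref{scalar} and \eqref{pois}, $\ad_x$ raises the growth by at most $\gamma-1$. Moreover $x_1$ does not contribute to the leading term when the symbol is scalar. Therefore
$$\ad_x^jD=\nu^{d+j(\gamma-1)}h_j(S)+O(\nu^{d+j(\gamma-1)-1/2}),$$
with scalar Laurent polynomials given by
\begin{equation}\label{rec}
h_0=1,\qquad h_{j+1}=(d+j(\gamma-1))\,\dot gh_j-\gamma\,g\dot h_j .
\end{equation}
Since $\ad_x^{s+1}D=0$, we have $h_{s+1}=0$.

The degree in $\nu$ of a nonzero element of $\CC(t)$ is a multiple of $d$. We apply this to $\tr a^{(0)}$ for $a=x$ and for $a=[x,D]^2$. The constant term of $\dot g^2$ is $-2|\alpha|^2\neq0$, so we obtain
\begin{equation}\label{div}
2\gamma-2\in d\ZZ,\qquad\text{and}\qquad \gamma\in d\ZZ\ \text{ if }\beta\ne0.
\end{equation}
Let $z_0\neq0$ be a zero of $g$.

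Assume first that $z_0$ is simple. Evaluating \eqref{rec} at $z_0$ shows that $d+j(\gamma-1)=0$ for some $j\geq0$. So $\gamma$ is $0$ or $1/2$, and \eqref{div} gives $d\le2(1-\gamma)$. Now
$$s!f(x)=\ad_x^sD=O(\nu^{d-s(1-\gamma)}).$$
A nonzero polynomial in $x$ has nonnegative growth, because $\gamma\geq0$ and $g$ is not constant. Hence $s\le2$.

Assume now that $z_0$ is double, so that $\beta^2=4|\alpha|^2$. Put $w=z/z_0-1$ and $g=cw^2+O(w^3)$. By \eqref{rec}, $h_j=c_jw^j+O(w^{j+1})$ with
$$c_{j+1}=c\,(2d+j(\gamma-2))\,c_j.$$
So $\gamma<2$. As $\beta\ne0$, our normalization gives $\gamma\neq0$, and \eqref{div} forces $\gamma=d=1$. Then $h_2=\dot g^2-g\ddot g=-\beta g$, and therefore $\ad_x^2D+\beta x=O(\nu^{1/2})$.

Suppose that $s\ge3$ and let $y=\ad_x^{s-3}(\ad_x^2D+\beta x)$. Then $y=O(\nu^{1/2})$ and $s!f(x)=[x,y]=O(\nu^{1/2})$, so $f$ is a nonzero constant. Let
$$y_0=\nu^{1/2}p_1(S)+p_0(S)+O(\nu^{-1/2})$$
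be the scalar part of $y$. The trace of $[x_1,y]$ is a sum of commutators of scalar elements of $\mathcal S$, so it is $O(\nu^{-1/2})$ by \eqref{pois}. Thus $[x_0,y_0]=s!f+O(\nu^{-1/2})$.

The terms in $\nu^{1/2}$ give $\dot gp_1=2g\dot p_1$, so $p_1^2$ is a constant multiple of $g=\alpha(z-z_0)^2/z$. Since $g$ is not a square in $\CC[z,z^{-1}]$, we get $p_1=0$. The terms in $\nu^0$ then give $-g\dot p_0=s!f$, which is false at $z_0$. Hence $s\le2$.
\end{proof}

\section{The center of $\DD(W)$}\label{Cen}

In this section we prove the first part of Theorem A. Suppose that $\DD$ is full. We number the diagonal matrix units of $\bigoplus_iM_{n_i}(K_i)$ from $1$ to $N$, so that each index belongs to one block.

\begin{lem}\label{full}
There is a basis of $\CC(\nu)^N$ in which $\Lambda_\nu(C)=\diag(\chi_1(C),\dots,\chi_N(C))$ for all $C\in\cZ$, with homomorphisms $\chi_j:\cZ\to\CC[\nu]$. The kernel of $\chi_j$ is the minimal prime attached to the block of $j$. If $j$ and $l$ belong to the same block, then $\chi_j=\chi_l$.
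\end{lem}
\begin{proof}
Multiply the matrix units by a regular central element to obtain operators $c_{jl}\in\DD$, for $j,l$ in the same block. Lemma \ref{lin} applies to the matrices $\Lambda_\nu(c_{jj})$. Central elements commute with them, so they are diagonal in the resulting basis. Their diagonal entries are rational and integral over $\CC[\nu]$, hence polynomial. We have $\chi_j(C)=0$ if and only if $Cc_{jj}=0$, which identifies the kernel. Finally, $\Lambda_\nu(c_{jl})$ is a nonzero multiple of $E_{jl}$ and commutes with $\Lambda_\nu(C)$.
\end{proof}

\begin{thm}\label{center}
If $W$ is irreducible of size $N\ge2$ and $\DD(W)$ is full, then $\Spec\cZ(W)$ is a connected singular curve with rational components.
\end{thm}
\begin{proof}
A central idempotent is normal, hence symmetric. So $\Spec\cZ$ is connected. If it were a point, then $\DD\cong M_N$ would contain a nontrivial symmetric idempotent. Hence it is a curve. By Lemma \ref{full} the affine algebra of each component embeds in $\CC[\nu]$, so the components are rational by L\"uroth's theorem.

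Suppose that the curve is smooth. Being connected, it is then irreducible. So there is a single block, and $\cZ$ is a subalgebra of $\CC[\nu]\I$. A smooth affine curve dominated by the affine line is the affine line. Thus $\cZ=\CC[D]$, with $\Lambda_\nu(D)=t(\nu)\I$. There is a unique choice with $t$ monic and $t(0)=0$, and for this choice $D=D^\dagger$.

The hypotheses of Section \ref{Ord} now hold. By Lemma \ref{lead} and Theorem \ref{order},
$$D=\partial^2f_2(x)\I+\partial(xU+F)+F_0,$$
with $f_2$ a scalar polynomial and $U,F,F_0\in M_N$. Since $\Lambda_\nu(D)$ is scalar, $U$ and $F_0$ are scalar. So every constant matrix that commutes with $F$ commutes with $D$, and lies in $\DD$ by Proposition \ref{suff}.

It follows that the operators of order zero in $\DD$ form a finite-dimensional $C^*$-algebra of dimension at least $N\geq 2$. This algebra contains a nontrivial symmetric idempotent, which contradicts the irreducibility of $W$.
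\end{proof}

\section{A $2\times2$ Example of Gegenbauer Type}\label{Geg}

We now show that the non-flatness in \cite[Theorem 6.3]{Z15} is a feature of that family, and does not follow from the singularity of the center. Put $y=1-x^2$ and
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
These matrices anticommute pairwise. Consider
\begin{equation}\label{peso}
W(x)=(1+x^2)\I+2x\sigma_1-xy\,\sigma_3,\qquad x\in(-1,1).
\end{equation}
Its trace is positive and its determinant is $y^3$, so it is a weight. A symmetric constant matrix $P$ satisfies $PW=WP^*$. Setting $x=0$ gives $P=P^*$, and then $P$ commutes with $\sigma_1$ and $\sigma_3$. Hence $W$ is irreducible.

\begin{lem}\label{ops}
The following operators belong to $\DD(W)$:
\begin{align*}
D_1={}&\partial^2\big((1+x^2)\sigma_3-2xJ\big)+\partial\big(5x\sigma_3+3x\sigma_1-\I-5J\big)+6\sigma_1+\sigma_3,\\
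D_2={}&\partial^3\big((x^3+x)J-2x^2\sigma_3-y\sigma_1\big)+\partial^2\big((9x^2+6)J-15x\sigma_3+3x\sigma_1-3\I\big)\\
&+\partial\big(20xJ-20\sigma_3-4\sigma_1\big)+10J.
\end{align*}
With $k=\nu+2$, their eigenvalues are
$$\Lambda_\nu(D_1)=(k^2-3)\sigma_3+3k\sigma_1,\qquad \Lambda_\nu(D_2)=(k^3+k)J.$$
\end{lem}
\begin{proof}
Multiplying the coefficients by $W$ gives, for every $p\in V$,
\begin{align*}
(pD_1)W&=(p'A_1)'+\tfrac12\big((pS_1)'+p'S_1\big)+pB_1,\\
(pD_2)W&=\tfrac12\big((p'A_2)''+(p''A_2)'\big)+(p'S_2)'+\tfrac12\big((pB_2)'+p'B_2\big)+10(1+x^2)pJ,
\end{align*}
where
\begin{align*}
A_1&=y\big(y\sigma_3-(x^3+x)\I-2x^2\sigma_1\big),& A_2&=-y^2\big((1+x^2)\sigma_1+2x\I\big),\\
S_1&=y(3x^2-5)J,& S_2&=6y^2J,\\
B_1&=(x^3+11x)\I+(1+x^2)(6\sigma_1+\sigma_3),& B_2&=-5y(y\sigma_1+4\sigma_3).
\end{align*}
The $A_i$ and $B_i$ are Hermitian and the $S_i$ are skew-Hermitian. The matrices $A_1$, $S_1$, $A_2$, $A_2'$, $S_2$ and $B_2$ vanish at $\pm1$. Integration by parts therefore gives $D_1^\dagger=D_1$ and $D_2^\dagger=-D_2$. Neither operator raises degrees, so both lie in $\DD$. The eigenvalues follow from Proposition \ref{GT}.
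\end{proof}

\begin{thm}\label{flat}
For the weight \eqref{peso}, the center is the affine algebra of the nodal cubic $u^3=v^2+3uv+4u^2$. The algebra $\DD(W)$ is noncommutative and is a projective module over its center.
\end{thm}
\begin{proof}
The eigenvalues show that $D_1D_2=-D_2D_1$, and that $\Lambda_\nu(D_1)$ and $\Lambda_\nu(D_2)$ generate $M_2(\CC(k))$. So $\DD$ is full, and we may identify $\cZ$ with a subalgebra of $\CC[k]$. Put $t=k^2$ and $q=t^2+3t+4$. Then
$$D_1^2=q+5,\qquad D_2^2=-(t-1)q-4.$$
Hence $\cZ$ contains $\cZ_0=\CC[D_1^2,D_2^2]=\CC+q\,\CC[t]$. This is the stated cubic, with $u=q$ and $v=tq$.

We have $\ell(D_1)^2=y^2\I$ and $\ell(D_2)^2=y^3\I$. So an element of $\cZ_0$ of degree $j$ in $t$ has leading coefficient a constant multiple of $y^j\I$. Every central operator has a scalar leading coefficient, since it commutes with the anticommuting matrices $\ell(D_1)$ and $\ell(D_2)$.

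Let $c_0(t)+kc_1(t)\in\cZ$. Then $kqc_1\in\cZ$. If $c_1\ne0$, its square is an element of $\cZ_0$ of odd degree $j$ in $t$. Then $y^j$ is the square of a polynomial, which is false. So $\cZ_0\subset\cZ\subset\CC[t]$. As $\cZ_0$ has codimension one in $\CC[t]$, Theorem \ref{center} gives $\cZ=\cZ_0$.

It remains to see that the finitely generated module $\DD$ is locally free. At a smooth point this holds because it is torsion-free. At the node $\mathfrak m=q\,\CC[t]$, the operators $D_1$ and $D_2$ are units of $\DD_{\mathfrak m}$. Conjugation by them gives two commuting involutions, whose common fixed space is $\cZ_{\mathfrak m}$. The four joint eigenspaces are therefore $\cZ_{\mathfrak m}$, $\cZ_{\mathfrak m}D_1$, $\cZ_{\mathfrak m}D_2$ and $\cZ_{\mathfrak m}D_1D_2$. So $\DD_{\mathfrak m}$ is free of rank four.
\end{proof}

\section{On the Weyl algebra}\label{weyl}

In this section $W$ is an arbitrary weight. The following theorem contains Theorem B.

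\begin{thm}\label{crit}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $C_\bD(\cZ(W))=\DD(W)$.
\item[(b)] There is $C\in\cZ(W)$ such that $\phi_C(\nu,\lambda)$ and $\phi_C(\nu+k,\lambda)$ are coprime for every integer $k\ge1$.
\item[(c)] The representation $\bigoplus_{n\ge n_0}\Lambda_n$ of $\DD(W)$ is multiplicity free for some $n_0$.
\end{enumerate}
When they hold, $\DD(W)$ is the centralizer in $\bD$ of a single operator.
\end{thm}

Only countably many characters of $\cZ$ occur in the representations $\Lambda_n$ with $n\in\ZZ$. A generic real combination $C$ of a finite set of symmetric generators of $\cZ$ takes distinct values on them. We fix such a $C$ and write $\phi=\phi_C$. Its eigenspaces in $V$ are the joint eigenspaces of $\cZ$, so $C_\bD(C)=C_\bD(\cZ)$.

The characters that occur in $V$ are Zariski dense in $\Spec\cZ$, because $V$ is faithful. So $C$ is nonconstant on each component of dimension one. By Theorem \ref{CY}, outside a finite set of characters $\chi$ the spectrum is a smooth curve with local parameter $c=C-\chi(C)$, and $\DD$ is an Azumaya algebra. At such a point the completion of $\DD$ is
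\begin{equation}\label{azu}
\widehat\DD\cong M_m(\CC[[c]])
\end{equation}
for some $m$. In particular there is only one simple module with central character $\chi$.

\begin{lem}\label{fin}
If {\rm(a)} holds, the eigenspaces of $C$ are finite-dimensional.
\end{lem}
\begin{proof}
Suppose that $C-\lambda$ has an infinite-dimensional kernel. Let $\Delta$ be the division ring of fractions of the scalar Weyl algebra. If $C-\lambda$ were invertible in $M_N(\Delta)$, clearing denominators would give $(C-\lambda)A=\delta\I$, with $A\in\bD$ and $\delta$ a nonzero scalar operator. This is impossible, since $\delta\I$ has a finite-dimensional kernel.

So there are nonzero $A,B\in\bD$ with $(C-\lambda)A=0=B(C-\lambda)$. Every operator $AYB$ with $Y\in\bD$ commutes with $C$. Choose $p\in V$ with $pA\ne0$, and $q\in V$ with $\deg(qB)>\deg p$. Since $V$ is a simple $\bD$-module, there is $Y$ with $pAY=q$. Then $AYB$ raises the degree of $p$, contrary to (a).
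\end{proof}

The next result is the multiplicity one theorem. The idea is to perturb the degree $n$ to $n+\epsilon$. The perturbed eigenvalues are real power series, and a finite group of such series under composition has at most two elements.

\begin{prop}\label{mult}
If {\rm(a)} holds, all but finitely many eigenspaces of $C$ are simple $\DD$-modules.
\end{prop}
\begin{proof}
The polynomial $\phi$ is real and monic in $\lambda$. By Lemma \ref{fin} it has no factor independent of $\nu$. Let $\phi_0$ be its squarefree part. The product $\partial_\nu\phi_0\,\partial_\lambda\phi_0$ vanishes at only finitely many points of the curve $\phi_0=0$. Discarding finitely many eigenvalues, we consider an eigenvalue $\lambda_0$ that is not the second coordinate of such a point, and whose character $\chi$ satisfies \eqref{azu}. Let $H\subset V$ be its eigenspace and $c=C-\lambda_0$. Then $H$ is a sum of $r$ copies of the simple module $\CC^m$, and we must prove that $r=1$.

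\smallskip
\emph{Step 1. The perturbed eigenspace.} Let $\cM_n$ be the space of formal series $\sum_{j\le n}v_jx^{j+\epsilon}$, with row vectors $v_j\in\CC[[\epsilon]]^N$, and let $\cM=\bigcup_{n\in\ZZ}\cM_n$. This is a $\bD$-module, and $V$ is a submodule of $\cM/\epsilon\cM$. The algebra $\DD$ preserves each $\cM_n$ and acts on $\cM_n/\cM_{n-1}$ by $\Lambda_{n+\epsilon}$. So $c$ is invertible on this quotient unless $n$ lies in the finite set
$$I=\{n\in\ZZ:\phi(n,\lambda_0)=0\}.$$

By Hensel's lemma, each quotient $\cM_{n_2}/\cM_{n_1}$ is the direct sum of a part where $c$ is nilpotent modulo $\epsilon$ and a part where $c$ is invertible. The projection onto the first part is an $\epsilon$-adic limit of complex polynomials in $C$. This part does not depend on $n_1,n_2$ once $I\subset(n_1,n_2]$. In the limit we obtain a projection $e$ of $\cM$ onto a free $\CC[[\epsilon]]$-module $\cN$ of finite rank. It commutes with $\DD$ and annihilates $\cM_n$ for $n<\min I$. Modulo $\epsilon$, it restricts on $V$ to the eigenprojection $e_{\lambda_0}$. In particular $H\subset\cN/\epsilon\cN$.

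By the choice of $C$, the only character of $\cZ$ on $\cN/\epsilon\cN$ is $\chi$. So the action of $\DD$ on $\cN$ extends to $\widehat\DD$.

Put $\cU=\cN[\epsilon^{-1}]$. The eigenvalues of $c$ on $\cU$ are the series $\zeta_n(\epsilon)$, $n\in I$, determined by
$$\phi_0(n+\epsilon,\lambda_0+\zeta_n(\epsilon))=0,\qquad\zeta_n(0)=0.$$
They have real coefficients and a nonzero linear term.

Moreover $c$ is diagonalizable on $\cU$. Indeed, consider the matrix of $C$ on the vectors with exponents $\nu,\nu-1,\dots,\nu-l$, modulo lower terms. It is polynomial in $\nu$. For integers $\nu\ge l$ it is diagonalizable, since it describes a subquotient of $V$. So it is annihilated, identically in $\nu$, by the squarefree part of its characteristic polynomial. This remains squarefree over $\CC((\epsilon))$ when $\nu=n_2+\epsilon$.

\smallskip
\emph{Step 2. A graded algebra.} The field $\KK=\CC((c))$ acts on $\cU$. The algebra $\End\cU$ of $\CC((\epsilon))$-linear maps is a finite-dimensional left vector space over $\KK$, and its subspaces are $\epsilon$-adically closed. For $a\in\cF$ let $\bar a$ be the restriction of $ae$ to $\cN$. Let $\cR$ be the left $\KK$-span of the $\bar a$.

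We claim that $\cR$ is an algebra. Let $a,b\in\cF$ and $\varphi\in\CC[[c]]$. We have $\cN a\subset\cM_{n_2}$ and $\cM_{n_1}be=0$ for suitable $n_1,n_2$. On $\cM_{n_2}/\cM_{n_1}$, approximate $e\varphi(c)$ by polynomials $p_j(C)$. Then $\bar a\varphi(c)\bar b$ is the limit of the elements $\overline{a\,p_j(C)\,b}$, so it lies in $\cR$. Right multiplication by $c$ is an injective $\KK$-linear map of $\cR$ to itself, hence bijective. The claim follows.

Right multiplication by $c$ is diagonalizable on $\End\cU$. On the maps from the $\zeta_n$-eigenspace to the $\zeta_{n'}$-eigenspace, its eigenvalue is $g(c)$, where $g=\zeta_{n'}\circ\zeta_n^{-1}$. Hence
$$\cR=\bigoplus_g\cR_g,\qquad \cR_g=\{b\in\cR:bc=g(c)b\},\qquad \cR_g\cR_h\subset\cR_{h\circ g}.$$
Here $g$ runs over finitely many real series that are invertible under composition.

We now use (a). For $a\in\cF$, let $P$ be as in Lemma \ref{diag}, so that $P\cdot a\in\DD$. Its restriction to $\cN$ is $P(C,C)$ times the component of $\bar a$ in $\cR_{\rm id}$, and $P(C,C)\neq0$ in $\KK$. Therefore $\cR_{\rm id}=M_m(\KK)$.

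\smallskip
\emph{Step 3. The action on $H$.} Let $\mathcal B$ be the subalgebra of $\cR$ generated by $\widehat\DD$ and the $\bar a$. It preserves $\cN$ and acts on $H$, where $\bar a$ acts as $ae_{\lambda_0}$. We show that this action is irreducible.

Let $H'\subset H$ be invariant, and let $V'$ be the $\cF$-submodule of $V$ that it generates. Since $C\in\cF$, the space $V'$ is the sum of its intersections with the eigenspaces, and $V'\cap H=V'e_{\lambda_0}=H'$. The eigenspaces are finite-dimensional, so $V=V'\oplus V'^\perp$. Since $\cF^\dagger=\cF$, the orthogonal projection onto $V'$ commutes with $\cF$. It commutes with $x$, so it lies in $\bD$. It commutes with $\DD$, so by (a) it lies in $\cZ$. Hence it is a scalar on $H$, and $H'$ is $0$ or $H$.

By Burnside's theorem, $\mathcal B$ maps onto $\End H$. Let $\pi$ be the matrix unit $E_{11}$ in \eqref{azu}. Then $\mathcal B'=\pi\mathcal B\pi$ maps onto $\End(H\pi)\cong M_r$.

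\smallskip
\emph{Step 4. A dimension count.} The algebra $\cR'=\pi\cR\pi$ is graded as above, with $\cR'_{\rm id}=\KK\pi$. Let $G$ be the set of those $g$ for which $\cR'_g$ contains an element invertible on $\cU\pi$. It is finite and closed under composition, so it is a group. A series of finite order with $g'(0)=1$ is the identity, so $g\mapsto g'(0)$ embeds $G$ in $\mathbb R^\times$. Thus $|G|\le2$.

Let $g\in G$ and let $b\in\cR'_g$ be invertible. Right multiplication by $b^{|G|-1}$ embeds $\cR'_g$ in $\KK\pi$. So $\cR'_g=\KK b$, and all its nonzero elements are invertible. Consequently, if a product of homogeneous elements is nonzero and has its degree in $G$, both factors are invertible. This shows that $\mathcal J=\bigoplus_{g\notin G}\cR'_g$ is an ideal, of codimension at most two over $\KK$.

The elements of $\mathcal J$ have trace zero on $\cU\pi$, because their diagonal blocks with respect to the eigenspaces of $c$ vanish. The same holds for their powers, so they are nilpotent. Hence the ideal $\mathcal J\cap\mathcal B'$ of $\mathcal B'$ maps to zero in $M_r$.

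Any three elements $b_1,b_2,b_3\in\mathcal B'$ satisfy a relation $\sum\varphi_i(c)b_i\in\mathcal J$, with $\varphi_i\in\CC[[c]]$ not all vanishing at $0$. Since $c$ acts as zero on $H$, their images in $M_r$ are linearly dependent over $\CC$. Therefore $r^2\le2$, and $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Proposition \ref{suff} shows that (b) implies (a) and the last assertion.

Assume (a). Distinct eigenspaces of $C$ have distinct central characters. By Lemma \ref{fin} and Proposition \ref{mult}, those that are not simple lie in a finite sum of spaces $V_n$. This gives (c).

Assume (c), and suppose that $\phi(\nu,\lambda)$ and $\phi(\nu+k,\lambda)$ have a common factor. Then for every $n\ge n_0$ some character of $\cZ$ occurs in both $V_n$ and $V_{n+k}$. If infinitely many characters arise in this way, one of them satisfies \eqref{azu}, and its unique simple module occurs twice. Otherwise one character occurs in infinitely many $V_n$. It has only finitely many simple modules by Theorem \ref{CY}, so again one of them is repeated. Both cases contradict (c), so (b) holds.
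\end{proof}

The following corollary completes the proof of Theorem A.

\begin{cor}
If $W$ is irreducible of size $N\geq2$ and $\DD(W)$ is full, then \eqref{conj} holds. In particular it holds for every irreducible $2\times2$ weight with a noncommutative algebra.
\end{cor}
\begin{proof}
By Lemma \ref{full}, $\phi=\prod_j(\lambda-\chi_j(C))$. Suppose that $\chi_j(C)(\nu)=\chi_l(C)(\nu+k)$ for some $k\geq1$. By the choice of $C$, the same identity holds for every element of $\cZ$ in place of $C$. So $\chi_j$ and $\chi_l$ have the same kernel, and hence $\chi_j=\chi_l$. The values of $\chi_j$ are then periodic polynomials, hence constants. Thus $\Spec\cZ$ has a component of dimension zero, contrary to Theorem \ref{center}. So condition (b) holds.
\end{proof}

We end with counterexamples to the conjecture. Let $N\ge2$, let $b_1,\dots,b_N$ be distinct real numbers, and put
\begin{equation}\label{herm}
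W=T\widetilde WT^*,\qquad \widetilde W=\diag\big(e^{-x^2+2b_jx}\big),\qquad T=\I+xA,\qquad A=\sum_{j=2}^NE_{1j}.
\end{equation}
For $N=2$ these weights come from \cite{CG06}. Bono Parisi and Pacharoni \cite{BP23} determined their Fourier algebra and proved that $\DD(W)$ is a polynomial algebra in one operator. So the center is smooth, and fullness cannot be dropped from Theorem \ref{center}. The proof below uses their observation that the different exponentials cannot be mixed.

\begin{prop}
The weight \eqref{herm} is irreducible, and $\DD(W)$ contains a symmetric operator of order two with leading coefficient $\I$. The equality \eqref{conj} fails for it.
\end{prop}
\begin{proof}
Since $T^{-1}=\I-xA$ is a polynomial, $\cF(W)=T\cF(\widetilde W)T^{-1}$. Let $a\in\cF(\widetilde W)$ and $j\neq l$, and suppose that $E_{jj}aE_{ll}\ne0$. Its leading coefficient $fE_{jl}$ has an adjoint $hE_{lj}$, with $f$ and $h$ polynomials. Then all the moments of $f\widetilde W_{ll}-\bar h\widetilde W_{jj}$ vanish. By its Gaussian decay this function is zero, which is impossible. So the elements of $\cF(\widetilde W)$ are diagonal.

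It follows that $TE_{11}T^{-1}=E_{11}-xA$ commutes with $\cF(W)$, and in particular with $\cZ$. It raises degrees, so it is not in $\DD$, and \eqref{conj} fails.

An idempotent of $\DD$ has the form $T\varepsilon T^{-1}=\varepsilon+x[A,\varepsilon]$, with $\varepsilon$ a constant diagonal idempotent. As it does not raise degrees, $[A,\varepsilon]=0$, so $\varepsilon$ is $0$ or $\I$. Hence $W$ is irreducible.

Finally, the operator
$$D=T\,\diag\big(\partial^2+\partial(2b_j-2x)-2\delta_{1j}\big)\,T^{-1}$$
is symmetric. A vector $p$ has degree at most $n$ if and only if, for some $\kappa\in\CC$,
$$pT=(\kappa x^n+\cdots,\ \kappa x^{n+1}+\cdots,\ \dots,\ \kappa x^{n+1}+\cdots),$$
where the dots after each monomial stand for lower terms. The diagonal operator preserves this form and replaces $\kappa$ by $-(2n+2)\kappa$. So $D$ does not raise degrees, and $D\in\DD$.
\end{proof}

\end{document}
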